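\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}[1]{\langle #1\rangle}

\begin{document}

\title{On Bloch oscillations in the discrete-time Ablowitz-Ladik model with an arbitrary step}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The integrable time discretization of the focusing Ablowitz-Ladik model with a linear force is studied for square summable data of any size. For steps incommensurate with the Bloch period, necessary and sufficient conditions for a solution to stay localized are obtained. They are given by explicit small divisor series, and the threshold depends on the soliton amplitudes. Localized solutions are quasi-periodic. One borderline case, which does not occur for exponentially decaying data, remains open. For commensurate steps all periodic schemes are found. One scheme is shown to have second order accuracy uniformly for all times, for all small steps outside an exponentially small set.
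\end{abstract}

\section{Introduction}

An integrable difference scheme inherits the conservation laws of the equation which it approximates. It need not inherit the long-time dynamics, especially when an external force brings a time scale of its own. A basic example is the Ablowitz-Ladik (AL) lattice \cite{AL} with a linear force,
\begin{equation}\label{al}
i\dot q_n+(1+|q_n|^2)(q_{n+1}+q_{n-1})+2\chi nq_n=0,\qquad \chi>0 .
\end{equation}
This model is integrable, and its solutions perform Bloch oscillations with the period $\tau_0=\pi/\chi$ \cite{BLR,SB,KCV}.

Integrable time discretizations at $\chi=0$ go back to \cite{AL2} and were developed in \cite{Suris,Tsuchida,Zullo}. Konotop \cite{K} extended them to (\ref{al}). He showed that exact periodicity requires the step $h$ to be commensurate with $\tau_0$, derived necessary conditions on the other parameters, and found nontrivial periodic schemes when the number of steps in a period is divisible by four. For an incommensurate step he plotted a soliton trajectory and remarked that periodicity might be understood by continuation between the discrete times.

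Much more is known about related linear problems. The linearized scheme is a linear kicked rotor, which is closely related to the Maryland model \cite{GFP,Berry,Simon}. The sharp arithmetic transition in that model was found by Jitomirskaya and Liu \cite{JL}. Quantum walks in an electric field also depend on the arithmetic of the field \cite{Ced,CW}. In nonlinear Maryland and Stark lattices, particular localized states have been constructed \cite{LSZ,HS}. None of these results determines the behaviour of a general solution of the nonlinear scheme.

Our aim is to decide which solutions of the scheme stay localized at an incommensurate step (Theorem~\ref{main}). We shall see that Bloch oscillations survive at almost every step, whereas at the remaining irrational steps solitons in a definite range of amplitudes make unbounded excursions. We also complete the periodicity conditions of \cite{K} (Theorem~\ref{rational}) and obtain an error bound which does not grow with time (Theorem~\ref{error}).

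\section{Integrable discretization with square summable data}

The substitution $q_n=e^{2i\chi nt}Q_n$ turns (\ref{al}) into
\begin{equation}\label{gauge}
i\dot Q_n+(1+|Q_n|^2)\left(e^{2i\chi t}Q_{n+1}+e^{-2i\chi t}Q_{n-1}\right)=0 .
\end{equation}
We put $t=mh$, $m=0,1,\dots$, and
\[
\alpha=h/\tau_0,\qquad \omega=2\chi h=2\pi\alpha,\qquad q_n(m)=e^{inm\omega}Q_n(m).
\]
Below $\T$ is the unit circle, $\int_\T$ is the mean value, and $\|\cdot\|$ is the norm in $\ell^2$ or $L^2(\T)$. Euclidean norms of vectors and operator norms of matrices are written $|\cdot|$. For Hardy spaces and inner-outer factorization we refer to \cite{Garnett}.

In terms of $z=\lambda^2$, where $\lambda$ is the usual spectral parameter, the normalized AL matrix is
\[
U_n(z)=K_n\diag(z,1),\qquad
K_n=c_n\begin{pmatrix}1&Q_n\\-\bar Q_n&1\end{pmatrix},\qquad c_n=(1+|Q_n|^2)^{-1/2}.
\]
Two sequences $Q,\tilde Q\in\ell^2$ satisfy the zero-curvature condition if
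\begin{equation}\label{zc}
\tilde U_nV_n=V_{n+1}U_n,\qquad \lim_{n\to\pm\infty}V_n=\diag(\theta_1,\theta_2),
\end{equation}
where the $V_n(z)$ are Laurent polynomials of bounded degree. In the discrete model, $Q=Q(m)$ and $\tilde Q=Q(m+1)$, the matrices $V_n$ contain only the powers $z^{-1},1,z$, and
\[
\theta_{1,2}(z)=\Theta_{1,2}(ze^{im\omega}),\qquad
\Theta_1(z)=\kappa_0+\kappa_+z+\kappa_-z^{-1},\qquad
\Theta_2(z)=\overline{\Theta_1(1/\bar z)}.
\]
Up to the sign of $\chi$ and a phase independent of $n$, this is the gauge transformed scheme of \cite{K}. In the notation used there, $\kappa_0=1+ih\alpha_0$, $\kappa_+=-ih\alpha_1$ and $\kappa_-=-ih\alpha_2$.

We assume throughout that
\[
\Theta_1(z)=\kappa(1-\zeta_1/z)(1-\bar\zeta_2z),\qquad \kappa\ne0,\quad |\zeta_1|,|\zeta_2|<1 .
\]
By Rouch\'e's theorem this holds if $|\kappa_0|>|\kappa_+|+|\kappa_-|$, and so for small $h$. Then
\begin{equation}\label{mu}
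\mu=\frac{\Theta_1}{\Theta_2}=e^{i\gamma}\frac{B_{\zeta_1}}{B_{\zeta_2}},\qquad
B_\zeta(z)=\frac{z-\zeta}{1-\bar\zeta z},\qquad e^{i\gamma}=\frac\kappa{\bar\kappa}.
\end{equation}
We exclude the trivial case $\zeta_1=\zeta_2$ and write $\rho=\max(|\zeta_1|,|\zeta_2|)=e^{-L}$.

To solve (\ref{zc}) we recall the scattering data of a sequence $Q\in\ell^2$ (cf.\ \cite{Tsai,AMT}). The Jost vectors satisfy
\[
\phi_{n+1}=U_n\phi_n,\quad \phi_{-\infty}=e_2;\qquad
z\psi_{n+1}=U_n\psi_n,\quad \psi_{+\infty}=e_1 .
\]
Here $\phi_n$ is the limit of $U_{n-1}\cdots U_{-N}e_2$ in $H^2$. The limit exists because the squared distance between the terms with indices $N<N'$ is $2-2\prod_{-N'\le k<-N}c_k$. The convergence is uniform on compact subsets of $\ell^2$, so $\phi_n$ is continuous in $Q$. The same applies to $\psi_n$. Both vectors have length one a.e.\ on $\T$ and at most one in the disc, and
\[
\phi_{n,2}(0)=\prod_{k<n}c_k,\qquad \psi_n(0)=e_1\prod_{k\ge n}c_k .
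\]
The function $a=\det(\psi_n,\phi_n)$ does not depend on $n$, and $|a|\le1$, $a(0)=\prod c_k>0$. In particular $\|Q\|\le1/a(0)$. Summing the identities
\[
|\phi_n|^2-|\phi_{n+1}|^2=(1-|z|^2)|\phi_{n,1}|^2,\qquad
|\psi_{n+1}|^2-|\psi_n|^2=(|z|^{-2}-1)|\psi_{n,2}|^2
\]
gives
\begin{equation}\label{sum}
\sum_n\left(|\phi_{n,1}|^2+|\psi_{n,2}|^2\right)\le\frac2{1-|z|^2}.
\end{equation}
Hence $\phi_{+\infty}=ae_2$ and $\psi_{-\infty}=ae_1$, locally uniformly in the disc.

On $\T$ the function $b=z^{-n}\psi_n^*\phi_n$ does not depend on $n$, and $|a|^2+|b|^2=1$. With $v^\#=(-\bar v_2,\bar v_1)^T$ we have
\begin{equation}\label{scat}
\phi_n=z^nb\psi_n+a\psi_n^\#,\qquad \psi_n=z^{-n}\bar b\phi_n-a\phi_n^\#.
\end{equation}
The zeros $z_j$ of $a$ in the disc are the eigenvalues. We write $|z_j|=e^{-2w_j}$ and denote the multiplicity by $s_j$. Neither Jost vector vanishes at $z_j$, since $U_n(z_j)$ is invertible. Therefore
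\begin{equation}\label{norming}
\phi_n\equiv b_jz^n\psi_n\pmod{(z-z_j)^{s_j}},
\end{equation}
where $b_j$ is an invertible jet, that is, a germ modulo $(z-z_j)^{s_j}$ which does not vanish at $z_j$. For $s_j=1$ it is the usual norming constant. The sequences with a given $a$ form a closed set, on which $b\in L^2$ and $b_j^{\pm1}$ are continuous.

We say that $\tilde Q$ is a \emph{transform of $Q$ with multiplier} $\nu=\theta_1/\theta_2$ if (\ref{zc}) holds, $|\nu|=1$ on $\T$, and $\theta_1\theta_2$ vanishes neither on $\T$ nor at the eigenvalues. We set $\V_n=V_n/\theta_2$.

\begin{lemma}\label{evol}
For a transform, $\V_n$ is unitary on $\T$, $\det\V_n=\nu$, and
\begin{equation}\label{jost}
\V_n\psi_n=\nu\tilde\psi_n,\quad \V_n\phi_n=\tilde\phi_n,\qquad
\tilde a=a,\quad \tilde b=\nu b,\quad \tilde b_j=\nu b_j .
\end{equation}
\end{lemma}

\begin{proof}
By (\ref{zc}), the determinant of $V_n$ and its singular values on $\T$ do not depend on $n$, so they equal their limits. The vector $V_n\phi_n-\theta_2\tilde\phi_n$ obeys the recursion for $\tilde\phi_n$. Its length does not increase with $n$ and vanishes at $-\infty$, so it is zero. The argument for $\psi_n$ starts from $+\infty$. The other relations follow from the definitions.
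\end{proof}

Transforms can thus be composed, and they are inverted by taking the adjugate of $V_n$. With the row vector $v^\perp=(v_2,-v_1)$, relation (\ref{jost}) gives
\begin{equation}\label{rep}
a\V_n=\nu\tilde\psi_n\phi_n^\perp-\tilde\phi_n\psi_n^\perp .
\end{equation}
Existence follows from the usual dressing construction \cite{ZS}.

\begin{lemma}\label{exist}
If $|\zeta|<1$ and $a(\zeta)\ne0$, then $Q$ has transforms with multipliers $B_\zeta$ and $1/B_\zeta$, for which $V_n$ is linear in $z$.
\end{lemma}

\begin{proof}
Let $\Pi_n$ be the orthogonal projector onto $\psi_n(\zeta)$, and put $E_n=I+(B_\zeta-1)\Pi_n$. The vectors $\psi_n'=E_n\psi_n/B_\zeta$ and $\phi_n'=E_n\phi_n$ are analytic in the disc, with determinant $a$. Choose $J_n\in SU(2)$ so that $J_n\psi_n'(0)=t_ne_1$ with $t_n>0$, and define
\[
\tilde U_n=J_{n+1}E_{n+1}U_nE_n^{-1}J_n^{-1}.
\]
This matrix maps $J_n(\psi'_n,\phi'_n)$ to $J_{n+1}(z\psi'_{n+1},\phi'_{n+1})$. Hence it is regular at $\zeta$, and $\tilde U_n(0)e_1=0$. So $\tilde K_n=\tilde U_n\diag(z^{-1},1)$ is analytic in the closed disc and belongs to $SU(2)$ on $\T$. Such a matrix is constant, since the conjugates of its entries are also analytic. The action on $J_n\phi_n'(0)$ shows that $\tilde K_{n,22}=t_n/t_{n+1}>0$. Thus $\tilde K_n$ defines $\tilde Q_n$.

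The limits of $\psi_n$ give $t_{+\infty}=1$ and $t_{-\infty}=a(0)$. They also give $J_n\to I$ and $E_n\to\diag(B_\zeta,1)$ at both ends. Consequently $\prod\tilde c_n=a(0)$, so $\tilde Q\in\ell^2$, and $V_n=(1-\bar\zeta z)J_nE_n$ satisfies (\ref{zc}). For $1/B_\zeta$, project onto $\phi_n(\zeta)$ and take $\psi_n'=E_n\psi_n$, $\phi_n'=E_n\phi_n/B_\zeta$.
\end{proof}

The next estimate controls the long-time behaviour, because its constant does not depend on the degree of the transform.

\begin{lemma}\label{lip}
Let $\tilde Q$ be a transform of $Q$, and let $0<r<1$. Suppose that $\theta_2\ne0$ for $r\le|z|\le1$ and $a\ne0$ for $|z|=r$. Suppose also that $|\nu-1|\le\varepsilon$ on this annulus and that $|(\nu-1)^{(l)}(z_j)|\le\varepsilon$ whenever $|z_j|<r$, $0\le l<s_j$. Then
\[
\|\tilde Q-Q\|\le C\varepsilon ,
\]
where $C$ depends only on $a$ and $r$. If $a\ne0$ for $|z|\le r$, then $C$ depends only on $r$ and a lower bound for $|a|$ in that disc.
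\end{lemma}

\begin{proof}
Since $\|Q\|,\|\tilde Q\|\le1/a(0)$, we may assume $\varepsilon\le1/2$. By (\ref{rep}), $\V_n=Y_n+R_n$, where
\begin{equation}\label{Y}
Y_n=(\tilde\psi_n,\tilde\phi_n)(\psi_n,\phi_n)^{-1},\qquad
R_n=\frac{\nu-1}{a}\,\tilde\psi_n\phi_n^\perp .
\end{equation}
The matrix $Y_n(0)$ is upper triangular with positive diagonal. The poles of $Y_n$ lie at eigenvalues, where $\V_n$ is regular. So for $k\ge0$ the Fourier coefficients of $\V_n$ on $\T$ satisfy
\[
\hat\V_n(-k)-\delta_{k0}Y_n(0)=\frac1{2\pi i}\oint_{|z|=r}R_nz^{k-1}dz-\sum_{|z_j|<r}\operatorname{Res}_{z_j}R_nz^{k-1}.
\]
By Cauchy's formula, each entry on the right is at most $C\varepsilon r^k$ times the mean modulus on $|z|=r$ of the same entry of $\tilde\psi_n\phi_n^\perp$. This mean is at most one. Off the diagonal it is at most the mean $u_n$ of $|\phi_{n,1}|+|\tilde\psi_{n,2}|$, and $\sum u_n^2\le C$ by (\ref{sum}).

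Thus the negative frequency part of $\V_{n,12}$ and the nonpositive frequency part of $\V_{n,21}$ have norms at most $C\varepsilon u_n$. On $\T$ we have $\V_{n,21}=-\nu\bar\V_{n,12}$, whence
\[
\|\V_{n,12}\|\le C\varepsilon u_n+\varepsilon\|\V_{n,12}\|,\qquad\text{so that}\qquad \|\V_{n,12}\|\le 2C\varepsilon u_n .
\]
In the same way $\V_{n,11}=\nu\bar\V_{n,22}$ gives $\|\V_{n,22}-Y_{n,22}(0)\|\le C\varepsilon$. Since $\|\V_{n,22}\|^2=1-\|\V_{n,12}\|^2$ and $Y_{n,22}(0)>0$, both diagonal entries of $\V_n$ are within $C\varepsilon$ of $1$ in $L^2$.

The $(1,2)$ entry of (\ref{zc}) reads
\[
\tilde c_n(z\V_{n,12}+\tilde Q_n\V_{n,22})=c_n(Q_n\V_{n+1,11}+\V_{n+1,12}).
\]
Taking $L^2$ norms we obtain
\[
|\tilde c_n\tilde Q_n-c_nQ_n|\le C\varepsilon(u_n+u_{n+1}+|Q_n|+|\tilde Q_n|).
\]
Finally, $Q_n$ is a Lipschitz function of $c_nQ_n$ in the region $c_n\ge a(0)$.
\end{proof}

When the multiplier is controlled only on $\T$ we shall use the following substitute. For outer $a$, uniqueness results of this kind are given in \cite{AMT,ALMTW}.

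\begin{lemma}\label{compact}
Let $a$ have finitely many zeros and no singular inner factor. A sequence with this $a$ is determined by $b$ and the $b_j$. A family of such sequences is precompact in $\ell^2$ if the functions $b$ form a precompact set in $L^2$ and the jets $b_j^{\pm1}$ are bounded.
\end{lemma}

\begin{proof}
Let $Q$ and $\tilde Q$ have the same data, and define $Y_n$ by (\ref{Y}). By (\ref{norming}) it has no poles, so it is a bounded function divided by an outer function. By (\ref{scat}) its boundary values lie in $SU(2)$. It is therefore bounded, hence constant, and its value at zero forces $Y_n=I$. Thus $\tilde Q=Q$.

Let $f$ be outer, with $f(0)>0$ and $|f|=\min(1,|a|/\epsilon)$ on $\T$. As $\epsilon\to0$ we have $f(0)\to1$ and $\|f-1\|\to0$. The function $f/a$ is an $H^\infty$ function divided by a finite Blaschke product. Multiply the second component of the first relation (\ref{scat}) by $f/a$ and integrate. With $t_n=\prod_{k\ge n}c_k$ this gives
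\[
\frac{f(0)}{t_n}+\sum_j\operatorname{Res}_{z_j}\frac{fb_jz^{n-1}\psi_{n,2}}{a}
=\int_\T z^n\frac{fb}{a}\psi_{n,2}+\int_\T f\bar\psi_{n,1}.
\]
As $n\to+\infty$ the residues tend to zero uniformly over the family. So does the first integral, because it involves only the frequencies $\le-n$ of $fb/a$. The last integral differs from $t_n$ by at most $\|f-1\|$. Hence $t_n\ge f(0)-\|f-1\|-o(1)$, and $t_n\to1$ uniformly. The right tails are thus uniformly small. The first component of the second relation (\ref{scat}) treats the left tails in the same way.
\end{proof}

We call $Q(0)$ \emph{admissible} if no point $\zeta_{1,2}e^{-im\omega}$, $m\ge0$, is an eigenvalue. The Schwarz-Pick lemma gives
\begin{equation}\label{pick}
|a(z)|\ge a(0)-|z| ,
\end{equation}
so every datum with $\prod(1+|Q_n|^2)<\rho^{-2}$ is admissible. When $\rho=O(h)$, this covers any given datum for small $h$.

For an admissible datum the discrete model has a unique solution in $\ell^2$ for all $m\ge0$. Indeed, each step is the product of two matrices from Lemma~\ref{exist} and $z^{-1}\diag(\kappa,\bar\kappa)$, and uniqueness is Lemma~\ref{lip} with $\nu=1$. The sequence $Q(m)$ is the transform of $Q(0)$ with multiplier
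\begin{equation}\label{mum}
\mu_m(z)=\prod_{l=0}^{m-1}\mu(ze^{il\omega}).
\end{equation}

We shall also need the explicit form of a step. Put
\[
A_n=Q_n\bar Q_{n-1}+\sum_{k<n}\left(Q_k\bar Q_{k-1}-\tilde Q_k\bar{\tilde Q}_{k-1}\right),\qquad
\Lambda_n=\prod_{k<n}\frac{1+|\tilde Q_k|^2}{1+|Q_k|^2}.
\]
By (\ref{jost}) at $z=0$, the entry $V_{n,21}$ contains no $z^{-1}$, and $V_{n,12}=-\bar V_{n,21}$ on $\T$. Hence $\Lambda_n^{1/2}\diag(\lambda,1)V_n\diag(\lambda^{-1},1)$ contains $1,\lambda^{\pm2}$ on the diagonal and $\lambda^{\pm1}$ off it. It satisfies the zero-curvature condition with the unnormalized AL matrix. For such matrices, comparison of powers gives (\cite{AL2}; \cite[Proposition 0]{Suris})
\begin{align}
\bar\kappa_0\tilde Q_n-\kappa_0Q_n={}&\kappa_+(Q_{n+1}+Q_nA_{n+1})-\bar\kappa_+(\tilde Q_{n-1}+\tilde Q_n\bar A_n)\nonumber\\
&+(\kappa_-Q_{n-1}-\bar\kappa_-\tilde Q_{n+1})(1+|\tilde Q_n|^2)\Lambda_n ,\label{scheme}
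\end{align}
with $\kappa_\pm$ replaced by $\kappa_\pm e^{\pm im\omega}$ at the step $m$. From now on all data are admissible.

\section{Bloch oscillations at an arbitrary step}

We call a solution \emph{localized} if
\[
\lim_{N\to\infty}\ \sup_{m\ge0}\sum_{|n|\ge N}|q_n(m)|^2=0 .
\]
Since the norm is bounded, this means that $\{Q(m)\}$ is precompact in $\ell^2$. By Lemma~\ref{evol} and continuity of the scattering data, localization implies that
\begin{equation}\label{nec}
\{\mu_mb\}\text{ is precompact in }L^2,\quad\text{and the jets of $\mu_m^{\pm1}$ at each $z_j$ are bounded.}
\end{equation}
Put $\Delta_k=\zeta_1^k-\zeta_2^k$. We begin with commensurate steps.

\begin{theorem}\label{rational}
Let $\alpha=p/M$ in lowest terms. If $\Delta_M=0$, every solution satisfies $q(m+M)=e^{iM\gamma}q(m)$. If $\Delta_M\ne0$, no solution with $b\not\equiv0$ is localized. Hence all solutions have period $M$ if and only if $\zeta_1^M=\zeta_2^M$ and $e^{iM\gamma}=1$.
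\end{theorem}

\begin{proof}
Multiplying (\ref{mu}) over the roots of unity gives
\begin{equation}\label{mono}
\mu_{m+M}/\mu_m=\mu_M=e^{iM\gamma}B_{\zeta_1^M}(z^M)/B_{\zeta_2^M}(z^M).
\end{equation}
If $\Delta_M=0$, apply Lemma~\ref{lip} with $\nu=1$ to $Q(m+M)$ and $e^{iM\gamma}Q(m)$. Otherwise $\mu_M$ is a nonconstant rational function, so the image under $\mu_M$ of the measure with density $|b|^2$ is absolutely continuous. By the Riemann-Lebesgue lemma $\int_\T\mu_M^l|b|^2\to0$. If $b\not\equiv0$, the sequence $\mu_M^lb$ then has no convergent subsequence.
\end{proof}

In particular, nontrivial periodic schemes exist for every $M\ge2$. The symmetric choice $\zeta_2=-\zeta_1$, $\gamma=0$ is periodic exactly for even $M$.

Now let $\alpha$ be irrational, and let $\dist x$ be the distance from $x$ to the nearest integer. Define
\[
d_k=\frac{|\Delta_k|}{\rho^k\dist{k\alpha}},\qquad
\delta=\limsup_{k\to\infty}\frac{\ln d_k}{k}.
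\]
The number $\delta$ is the counterpart of the index introduced in \cite{JL}. The identity $\Delta_{k+1}-\zeta_2\Delta_k=\zeta_1^k\Delta_1$ and its analogue with $\zeta_1,\zeta_2$ interchanged show that $d_k+d_{k+1}$ is bounded below. Hence $\delta\ge0$ and $\sum d_k/k=\infty$. For Diophantine $\alpha$, and so for almost every step, $\delta=0$ whatever the other parameters are.

We call an eigenvalue $z_j$ \emph{trapped} if
\begin{equation}\label{trap}
\sum_{k\ge1}k^{s_j-2}\,d_k\,e^{-k|2w_j-L|}<\infty
\end{equation}
and, in the case $|\zeta_1|\ne|\zeta_2|$, also $2w_j<L$. The series converges if $|2w_j-L|>\delta$ and diverges if $|2w_j-L|<\delta$.

\begin{theorem}\label{main}
Let $\alpha$ be irrational. If $\delta=L$, assume that $a$ has no singular inner factor. The solution is localized if and only if all of the following hold:
\begin{itemize}
\item[(i)] every eigenvalue is trapped;
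\item[(ii)] $b\equiv0$ or $\sum_{k\ge1}k^{-2}d_k^2e^{-2kL}<\infty$;
\item[(iii)] $a$ has no singular inner factor or $\delta<L$.
\end{itemize}
For a localized solution, $e^{-im\gamma}q(m)$ is a quasi-periodic $\ell^2$-valued sequence with at most two frequencies. If moreover $2w_j<L$ for all $j$, then
\begin{equation}\label{bloch}
q(m)=e^{im\gamma}P(mh),
\end{equation}
where $P:\mathbb R\to\ell^2$ is continuous and $P(t+\tau_0)=P(t)$.
\end{theorem}

For exponentially decaying data $a$ is analytic across $\T$ and has no singular factor, so for them no irrational step is excluded. If $\delta=L$ and a singular factor is present, (i) and (ii) remain necessary, but we do not have a criterion.

We prepare the proof with two expansions. For $\rho<|z|<1/\rho$,
\begin{equation}\label{log}
\mu_m=e^{im\gamma}\exp\sum_{k\ge1}\frac{\bar\Delta_kD_m(k)z^k-\Delta_k\overline{D_m(k)}z^{-k}}{k},\qquad
D_m(k)=\sum_{l=0}^{m-1}e^{ikl\omega}.
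\end{equation}
Term by term, the exponent equals $G(ze^{im\omega})-G(z)$, where
\begin{equation}\label{G}
G(z)=\sum_{k\ge1}(g_kz^k-\bar g_kz^{-k}),\qquad
g_k=\frac{\bar\Delta_k}{k(e^{ik\omega}-1)},\qquad |g_k|\asymp\frac{d_k\rho^k}{k}.
\end{equation}
If $|\zeta_1|=|\zeta_2|$, write $\zeta_1/\zeta_2=e^{i\vartheta}$. Then for $|z|<\rho$, again term by term,
\begin{equation}\label{G0}
\mu_m=e^{im(\gamma+\vartheta)}e^{G_0(ze^{im\omega})-G_0(z)},\qquad
G_0(z)=\sum_{k\ge1}g_k(1-\rho^{-2k})z^k .
\end{equation}

Let $\mathcal M=\{M_1<M_2<\dots\}$ be the denominators of the convergents of $\alpha$, and let $\mathcal R$ be the set of $k\ge1$ with $\dist{k\alpha}<1/(2k)$. By Legendre's theorem each $k\in\mathcal R$ is $k=lM$, with $M\in\mathcal M$ and $\dist{k\alpha}=l\dist{M\alpha}$. Since $|\Delta_{lM}|\le l\rho^{(l-1)M}|\Delta_M|$, we obtain
\begin{equation}\label{arith}
d_k\le d_M\quad(k=lM\in\mathcal R),\qquad d_k\le4k\quad(k\notin\mathcal R).
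\end{equation}
Because $M_{j+2}\ge2M_j$, the set $\pm\mathcal M$ is a finite union of lacunary sets, hence a Sidon set \cite[\S5.7]{Rudin}. Thus a bounded function with spectrum in $\pm\mathcal M$ has an absolutely convergent Fourier series, and any function with this spectrum satisfies $\|f\|_{L^4}\le C\|f\|$.

For $M\in\mathcal M$ we have $|D_M(k)|\le\pi k$. This is trivial for $k\ge M$. For $k<M$, replacing $\alpha$ by its convergent makes the sum vanish and changes it by at most $\pi k$. Also $D_M(k)\to0$ for fixed $k$. So by dominated convergence
\begin{equation}\label{rigid}
\text{the exponent in (\ref{log}) tends to zero locally uniformly as $m\to\infty$ in }\mathcal M .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Sufficiency.} Put $p_m=(e^{im\omega},e^{im\vartheta})$, omitting the second coordinate if all $2w_j<L$. At a trapped eigenvalue the series for $G$ (for $G_0$ if $2w_j>L$) converges absolutely on $|z|=|z_j|$, together with its first $s_j-1$ termwise derivatives. So the jet of $e^{-im\gamma}\mu_m$ at $z_j$ is the value at $p_m$ of a continuous function on the torus, whose values are invertible jets.

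Let $\delta<L$. Choose $r\in(e^{\delta-L},1)$ with $a\ne0$ on $|z|=r$. Then $G$ is analytic for $r\le|z|\le1$, and finitely many eigenvalues lie in $|z|<r$. Apply Lemma~\ref{lip} with $\nu=e^{-i(m-m')\gamma}\mu_m/\mu_{m'}$. It shows that $e^{-im\gamma}Q(m)$ is a uniformly continuous function of $p_m$.

Let $\delta\ge L$. By (i) all eigenvalues have $2w_j\ge2L$, so there are finitely many. By (iii), Lemma~\ref{compact} applies. By (ii), either $b\equiv0$ or $G$ is a purely imaginary function in $L^2(\T)$. In both cases $e^{-im\gamma}\mu_mb$ is the value at $e^{im\omega}$ of a continuous map from $\T$ to $L^2$. The closure of $\{e^{-im\gamma}Q(m)\}$ is therefore compact. The scattering map is continuous and injective on it, so its inverse is continuous. Again $e^{-im\gamma}Q(m)$ is uniformly continuous in $p_m$.

In both cases this function extends continuously to the closure of $\{p_m\}$. Multiplication by $e^{inx}$ is strongly continuous in $x$ on $\ell^2$. This gives localization, quasi-periodicity and (\ref{bloch}).

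\medskip
\emph{Necessity of (i).} Drop the index on $s_j,w_j$, and put $r=|z_j|$ and $u(x)=\ln|\mu(z_je^{ix})|$. By (\ref{nec}) the sums $\sum_{l<m}u(l\omega)$ are bounded. This excludes $r=|\zeta_{1}|$ and $r=|\zeta_2|$, since $u$ would be unbounded on the dense set $\{l\omega\}$. By equidistribution, the mean of $u$ must vanish. Jensen's formula gives this mean as
\[
\ln\max(r,|\zeta_1|)-\ln\max(r,|\zeta_2|).
\]
Hence $2w<L$ if $|\zeta_1|\ne|\zeta_2|$, and in all cases $\eta=|2w-L|>0$. From (\ref{log}) and (\ref{G0}) with $m=1$,
\[
|\hat u(\pm k)|\asymp k^{-1}|\Delta_k|\rho^{-k}e^{-k\eta}.
\]

We now argue in the manner of Gottschalk and Hedlund \cite{GH}. Let $f_m(x)=\sum_{l<m}u^{(s-1)}(x+l\omega)$. The values $f_m(0)$ are bounded by (\ref{nec}). Since $f_m(l\omega)=f_{m+l}(0)-f_l(0)$, the functions $f_m$ are uniformly bounded. Their Ces\`aro means converge weakly to a bounded function $F$ with $\hat F(k)=(ik)^{s-1}\hat u(k)/(1-e^{ik\omega})$ for $k\ne0$. Thus $|\hat F(\pm k)|$ is comparable with the term $x_k$ of (\ref{trap}), and the $x_k$ are bounded.

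By (\ref{arith}) the sum of $x_k$ over $k\notin\mathcal R$ converges. For $k=lM\in\mathcal R$ with $l\ge2$ we have $x_k\le l^{s-2}e^{-(l-1)M\eta}x_M$, so these terms are also summable. Removing from $F$ this absolutely convergent part leaves a bounded function with spectrum in $\pm\mathcal M$. Its series converges absolutely, which proves (\ref{trap}).

\medskip
\emph{Necessity of (ii).} Let $b\not\equiv0$. The unitary operator $(\mathcal Uf)(z)=(\mu f)(ze^{-i\omega})$ satisfies $(\mathcal U^mb)(z)=(\mu_mb)(ze^{-im\omega})$. By (\ref{nec}) this orbit is precompact, so $\mathcal U$ has an eigenfunction $f$. By ergodicity $|f|$ is constant. Write $\mu_m=e^{im\gamma+iH_m}$ on $\T$, where $iH_m$ is the exponent in (\ref{log}). Up to a constant phase $\mu_m=f(ze^{im\omega})/f(z)$, so
\begin{equation}\label{veech}
\Big|\int_\T e^{iH_m}\Big|\to1\quad\text{as }\dist{m\alpha}\to0 .
\end{equation}
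This is Veech's condition (see \cite{Rychlik}). We combine it with lacunarity, a device familiar from \cite{Herman}.

By (\ref{arith}), $\sum_{k\notin\mathcal R}|g_k|<\infty$. These frequencies therefore contribute $o(1)$ to $H_m$, uniformly on $\T$, as $\dist{m\alpha}\to0$. For $k=lM\in\mathcal R$ we have $|D_m(k)|\le\frac\pi2|D_m(M)|$, and so $|\hat H_m(k)|\le\frac\pi2\rho^{(l-1)M}\|H_m\|$. This bound is summable over $l\ge2$ and $M$. The Sidon property covers the remaining frequencies. Hence
\begin{equation}\label{L4}
\|H_m\|_{L^4}\le C\|H_m\|+o(1)\quad\text{as }\dist{m\alpha}\to0 .
\end{equation}

Suppose that $\sum|g_k|^2=\infty$. Averaging Parseval's identity over $m$ shows that $\|H_m\|$ is unbounded. Also $H_{m+m'}(z)=H_m(z)+H_{m'}(ze^{im\omega})$. Fix $\tau>0$ and $J$. The greedy algorithm writes each $m$ as
\[
m=m_0+\sum_{j\ge J}l_jM_j,\qquad 0\le m_0<M_J,\quad 0\le l_j\le M_{j+1}/M_j .
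\]
There are finitely many $m_0$, so some $m$ with $m_0=0$ has $\|H_m\|>\tau$. Adding its terms $M_j$ one at a time, we reach a partial sum $m'$ with
\[
\big|\|H_{m'}\|-\tau\big|\le\sup_{j\ge J}\|H_{M_j}\|,\qquad \dist{m'\alpha}\le\sum_{j\ge J}1/M_j .
\]
Both bounds tend to zero as $J\to\infty$, the first by (\ref{rigid}). Since $H_{m'}$ is real with mean zero, Taylor's formula and (\ref{L4}) give
\[
\limsup_{J\to\infty}\Big|\int_\T e^{iH_{m'}}\Big|\le1-\tau^2/2+C\tau^3<1
\]
for small $\tau$. This contradicts (\ref{veech}), and (ii) follows from (\ref{G}).

\medskip
\emph{Necessity of (iii).} Let $\delta>L$, and let $\sigma$ be the measure of the singular factor of $a$. We show that $\sigma=0$. By (\ref{arith}) there are $\epsilon>0$ and infinitely many $M\in\mathcal M$ with $d_M\ge e^{(L+\epsilon)M}$. Along them
\[
T=\frac{\sqrt2\,|\Delta_M|}{\pi\dist{M\alpha}}\qquad\text{satisfies}\qquad T/M^2\to\infty .
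\]
Consider the two times $m=\lfloor t/\dist{M\alpha}\rfloor$ with $t=1/4$ and $t=3/4$. Put $z=e^{i\xi/M}$, $|\operatorname{Im}\xi|\le1$, and compute $v=z\mu_m'/\mu_m$ from (\ref{log}).

If $M\nmid k$, then $|D_m(k)|\le M+2k$. Indeed, either $k\dist{M\alpha}\le1/2$, in which case $\dist{k\alpha}\ge1/(2M)$, or else $m<2k$. These $k$ contribute $O(M)$ to $v$. The terms $k=lM$, $l\ge2$, contribute $O(m|\Delta_M|\rho^M)=o(T)$. Evaluating $D_m(M)$ we find
\[
v=T\left[\cos(\xi-\arg\Delta_M\pm\pi t)+o(1)\right],
\]
where the sign depends only on $M$.

Fix a real $x$. For one of the two times the cosine has modulus at least $2^{-1/2}$ at $\xi=Mx$. Let $\Omega$ be the half-disc $|\xi-Mx|<1/10$, $\operatorname{Im}\xi>0$. For large $M$, the function $\operatorname{Re}v$ has constant sign and modulus at least $T/2$ in $\Omega$. Integrating from the real axis, we see that one of $|\mu_m|^{\pm1}$ is at most $\exp(-T\operatorname{Im}\xi/2M)$ throughout $\Omega$. Accordingly put $F=a\V_0$ or $F=a\V_0/\mu_m$, where $\V_0$ belongs to the transform $Q(0)\mapsto Q(m)$. By (\ref{rep}), $|F|\le2$ in $\Omega$.

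Let $I_x$ be the arc with centre $e^{ix}$ and half-length $\eta/M$, where $0<\eta\le1/20$. Let $S$ be the singular inner function of $\sigma$ restricted to $I_x$, so that
\[
-\ln|S(z)|=\int_{I_x}\frac{1-|z|^2}{|y-z|^2}\,d\sigma(y).
\]
On the curved side of $\Omega$ this is at most $C_1M\sigma(I_x)$, with an absolute constant $C_1$. At $z_x=e^{ix-\eta/M}$ it is at least $M\sigma(I_x)/(4\eta)$. Fix $\eta$ with $1/(4\eta)\ge C_1+1$. The function $F/S$ is bounded in $\Omega$, because $F/a$ is rational with no poles in the closure. Also $|S|=1$ a.e.\ on the diameter. The maximum principle gives $|F(z_x)|\le2e^{-M\sigma(I_x)}$. Since $T/M^2\to\infty$, relation (\ref{rep}) now yields
\[
\min\left(|\tilde\phi_0||\psi_0|,\ |\tilde\psi_0||\phi_0|\right)\le3e^{-M\sigma(I_x)}\quad\text{at }z_x .
\]

Let $W(x)\ge0$ be the sum of $-\ln(|\phi_0(z_x)||\psi_0(z_x)|)$ over the time zero and the two chosen times. We have shown that $W(x)\ge M\sigma(I_x)-\min(M\sigma(I_x),\ln3)$. As $\sigma$ is singular, $M\sigma(I_x)\to0$ for a.e.\ $x$. Therefore
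\begin{equation}\label{lower}
\liminf_{M\to\infty}\int_0^{2\pi}W\,dx\ge2\eta\,\sigma(\T).
\end{equation}
On the other hand, the recursions give $|\phi_0||\psi_0|\ge|z|^{2N}|\phi_{-N,2}\psi_{N,1}|$. By Jensen's inequality,
\[
\frac1{2\pi}\int_0^{2\pi}W\,dx\le\frac{6N\eta}{M}+\frac32\sup_m\sum_{|n|\ge N}|Q_n(m)|^2 .
\]
Let $M\to\infty$ and then $N\to\infty$. For a localized solution the right side tends to zero, and (\ref{lower}) gives $\sigma=0$.
\end{proof}

Formula (\ref{bloch}) makes precise the periodicity between discrete times suggested in \cite{K}. By (\ref{pick}), at a Diophantine step it holds for every datum with $\prod(1+|q_n|^2)<\rho^{-2}$. For $\delta>L$ the only nonzero localized solutions are pure multisolitons with all $2w_j\ge L+\delta$, and these require $|\zeta_1|=|\zeta_2|$.

Loss of localization does not mean escape for good. If all $2w_j<L$, then (\ref{rigid}) and Lemma~\ref{lip} give $e^{-iM\gamma}q(M)\to q(0)$ in $\ell^2$ as $M\to\infty$ in $\mathcal M$, for every irrational $\alpha$.

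\section{Comparison with the continuous-time lattice}

We now choose
\begin{equation}\label{choice}
\kappa=1,\qquad \zeta_1=-\zeta_2=\zeta,\qquad \bar\zeta=\frac{e^{i\omega}-1}{4\chi}.
\end{equation}
Then $|\zeta|\le h/2$, only odd $k$ occur in (\ref{log}) and (\ref{G}), and $g_1=1/(2\chi)$ does not depend on the step. Consider the condition
\begin{equation}\label{good}
\dist{k\alpha}\ge2^{-k}\alpha\quad\text{for all odd }k\ge1 .
\end{equation}
It holds for $\alpha=1/M$ with $M$ even. It can fail only for $k>1/(2\alpha)$, so the values $\alpha<\alpha_*$ which violate it have measure at most $4\cdot2^{-1/(2\alpha_*)}$.

\begin{theorem}\label{error}
For every $R>0$ there are $h_0,C>0$, depending only on $R$ and $\chi$, with the following property. Let $\|q(0)\|\le R$, and let $h<h_0$ satisfy (\ref{good}). Let $q(m)$ solve the scheme (\ref{choice}), and let $q^{\rm AL}(t)$ solve (\ref{al}) with the same datum. Then
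\[
\sup_{m\ge0}\|q(m)-q^{\rm AL}(mh)\|\le Ch^2 .
\]
\end{theorem}

\begin{proof}
Put $r=\frac12e^{-R^2/2}$ and take $h_0\le\min(r,\tau_0)/2$. Since $a(0)\ge2r$, (\ref{pick}) gives $|a|\ge r$ for $|z|\le r$. So the datum is admissible, and the constant in Lemma~\ref{lip} depends only on $R$. By (\ref{good}), $|g_k|\le h^k/\alpha$. Therefore
\[
G(z)=\frac{z-z^{-1}}{2\chi}+O(h^2),\qquad r\le|z|\le1 .
\]
Let $Q^h$ and $Q^{h'}$ be the solutions for two such steps with the same datum. Then $Q^h(m)$ is a transform of $Q^{h'}(m')$ with multiplier $\mu^h_m/\mu^{h'}_{m'}$. Lemma~\ref{lip} gives
\begin{equation}\label{cauchy}
\|Q^h(m)-Q^{h'}(m')\|\le C\left(h^2+h'^2+|mh-m'h'|\right)
\end{equation}
for all $m,m'$. Take $h'=\tau_0/M$ with even $M\to\infty$. By (\ref{cauchy}), $Q^{h'}(\lfloor t/h'\rfloor)$ converges uniformly to a Lipschitz curve $Q^\infty(t)$, and $\|Q^h(m)-Q^\infty(mh)\|\le Ch^2$.

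It remains to identify the limit. By (\ref{cauchy}) a step changes $Q$ by $O(h)$ in $\ell^2$. Hence $A_n=Q_n\bar Q_{n-1}+O(h)$ and $\Lambda_n=1+O(h)$. Also $\kappa_0=1-|\zeta|^2$ and $\kappa_\pm=ih/2+O(h^2)$. So (\ref{scheme}) becomes
\[
\tilde Q_n-Q_n=ih(1+|Q_n|^2)\left(e^{im\omega}Q_{n+1}+e^{-im\omega}Q_{n-1}\right)+O(h^2),
\]
uniformly in $n$ and $m$. We sum this relation for the step $h'$ and let $h'\to0$. The limit $Q^\infty$ satisfies the integral form of (\ref{gauge}). The vector field of (\ref{gauge}) is locally Lipschitz on $\ell^2$, so $Q^\infty$ is its unique solution.
\end{proof}

We close with the example of a single soliton in the scheme (\ref{choice}). Its eigenvalue has $|z_1|=e^{-2w}$, and its profile is \cite{K}
\[
|q_n(m)|=\frac{\sinh2w}{\cosh(2nw-X_m)},\qquad X_m=X_0+\ln|\mu_m(z_1)| .
\]
Here $\delta$ is the upper limit of $-k^{-1}\ln\dist{k\alpha}$ over odd $k$. Every value in $[0,\infty]$ occurs for a dense set of steps, since the growth of the $M_j$ can be prescribed and infinitely many $M_j$ are odd. There are three situations.

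(a) Let $\alpha=p/M$ in lowest terms. For even $M$ the motion is periodic. For odd $M$, (\ref{mono}) shows that $X_m$ changes by $\ln|B_{\zeta^M}(z_1^M)/B_{-\zeta^M}(z_1^M)|$ every $M$ steps. This drift is in general nonzero, although it is exponentially small when $M|2w-L|$ is large.

(b) Let $\alpha$ be irrational and $|2w-L|>\delta$. Then the points $(mh,X_m)$ lie on a continuous curve of period $\tau_0$, and Bloch oscillations persist for all times.

(c) Let $\alpha$ be irrational and $|2w-L|<\delta$. Then $X_m$ is unbounded. Thus for $0<\delta<L$, at one and the same step, small and large solitons oscillate in a bounded region, while those of intermediate amplitude travel arbitrarily far. At the two edges of this range the outcome is decided by the series (\ref{trap}).

\end{document}
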